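\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\UU}{\mathscr U}
\newcommand{\XX}{\mathscr X}
\newcommand{\CC}{\mathscr C}
\newcommand{\proofof}[1]{\vspace{3mm}\noindent{\em Proof of #1.}\par\noindent}
\newcommand{\fin}{\hfill$\square$\vspace{3mm}}

\title{\bf Existence and non-uniqueness of quasivariational solutions for thin superconducting films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

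\maketitle

\begin{abstract}
We study the evolution quasivariational inequality for the critical state of a thin superconducting film, in which the gradient of the unknown is bounded by a function of its half-Laplacian. For Kim's law, and for every bounded, continuous and positive threshold with infimum zero, we prove that a film of arbitrary Lipschitz shape, initially free of currents, admits a global solution for each piecewise smooth applied field. Unless that field is stationary, there are infinitely many. The Lagrange multiplier is a function, the electric field is integrable and the critical-state relations hold almost everywhere. The proof is a convex integration with analytic discs, and it shows that solutions can approximate the response of an ordinary ohmic conductor. For the infinite film, we prove that uniqueness holds for all data if and only if the threshold is constant.
\end{abstract}

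\section{Introduction}

The critical state of a type-II superconductor whose currents flow in a plane domain $\Omega$ is described, in $Q=\Omega\times(0,T)$, by Faraday's law
\begin{equation}\label{eq}
\partial_th-\nabla\cdot(\lambda\nabla u)=0
\end{equation}
together with the relations
\begin{equation}\label{lm}
|\nabla u|\le G(h),\qquad\lambda\ge0,\qquad\lambda\big(G(h)-|\nabla u|\big)=0.
\end{equation}
Here $u$ is the stream function of the current and vanishes on $\partial\Omega$, $h$ is the normal component of the magnetic field, and $\lambda\nabla u$ is the electric field turned by a right angle. The critical current $G$ is constant in Bean's model \cite{Bean}. In real materials it depends on the field, the standard example being Kim's law \cite{KHS}
\begin{equation}\label{kim}
G(h)=\frac{j_0}{1+|h|/b_0},\qquad j_0,\,b_0>0.
\end{equation}

The system is closed by a relation between $h$, $u$ and the applied field $h_e$, which depends on the shape of the sample. For a long cylinder it is $h=h_e+u$. This case was treated in \cite{RS2000} and \cite{BP2010}, and Rodrigues and Santos \cite{RS2012} proved existence for a general class of first order equations with the constraint $|\nabla u|\le G(x,u)$, for any continuous threshold bounded away from zero. Experiments, however, are often made on thin films in a perpendicular field. The Biot--Savart law then gives, in suitable units,
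\begin{equation}\label{bs}
h=h_e+\Lambda u,\qquad\Lambda=(-\Delta)^{1/2},
\end{equation}
with $u$ extended by zero to $\R^2$. If $|\nabla v|\le G(h)$, then (\ref{lm}) implies $\lambda\nabla u\cdot\nabla(v-u)\le0$. So the multiplier can be eliminated, leaving the quasivariational inequality
\begin{equation*}
\int_\Omega\partial_t(h_e+\Lambda u)\,(v-u)\ge0\qquad\text{whenever }|\nabla v|\le G(h_e+\Lambda u),\quad v|_{\partial\Omega}=0.
\end{equation*}

The variational formulation of the film problem is due to Prigozhin \cite{P1998} (see also \cite{P2004}). The rigorous results known to us concern thresholds independent of $h$, for which Barrett and Prigozhin proved existence and uniqueness \cite{BP2000} and analysed a mixed formulation containing the electric field \cite{BP2014}. Field-dependent thresholds have been studied by computation (see, for instance, \cite{MC} and \cite{BP2012}), but we know of no existence or uniqueness theorem for them in a film of general shape. The difficulty is that $\Lambda u$ has the same order as $\nabla u$. The proof in \cite{RS2012} rests on the uniform convergence of the approximate thresholds, and the theories for nonlocal constraints in \cite{HR}, \cite{MRS} and \cite{RS2019} require compactness or a contraction property of the threshold operator with values in $L^\infty$. These are not available for $u\mapsto G(h_e+\Lambda u)$.

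In this work we show that the film problem is solvable and that it is ill posed. For Kim's law, every Lipschitz film and every piecewise smooth applied field, we construct global solutions of (\ref{eq}), (\ref{lm}), (\ref{bs}) which start with no current and have an integrable electric field. If the applied field varies in time there are infinitely many of them, however large $b_0$ may be, and they all satisfy the exact energy balance. They differ macroscopically: for the same small applied field, one solution screens the field almost perfectly while another hardly screens it at all. In the infinite film, which has no edge, non-uniqueness occurs for every non-constant continuous threshold, even with $h$ confined to a short interval.

The method is convex integration. We use approximation by open sets as in Gromov \cite{Gr} and M\"uller and \v Sver\'ak \cite{MS}, and subsolutions and localized plane waves as in De Lellis and Sz\'ekelyhidi \cite{DS}. These ideas were applied to nonlocal relations in \cite{Sh} and to diffusion equations in \cite{KY}. Wiedemann \cite{Wi} obtained existence for the Euler equations by taking a subsolution from a linear parabolic flow, and we do the same. The pair $(\nabla u,-\Lambda u)$ is the trace of the gradient of a harmonic function, and successive corrections of traces of holomorphic functions and harmonic gradients go back to Aleksandrov \cite{Al} and Wolff \cite{Wo}.

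For (\ref{bs}), a plane wave moves the field and the current along the boundary of an analytic disc, and not along a segment. The new ingredient is a pair of such waves. The first oscillates across the flux lines. It drives the flux into thin channels, in which the field is changed until the threshold almost meets the current. Used alone, it would concentrate the electric field without bound. The second oscillates along the flux lines and brings an almost critical state as close to critical as we wish, outside a small set, while changing the flux very little.

Section 2 contains the assumptions and the statements. Section 3 gives estimates for a linear ohmic problem, which provides the first subsolution and also absorbs the nonlocal errors. The two waves are built in Section 4 and the solutions in Section 5. The infinite film is treated in Section 6.

\section{Assumptions and main results}

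Let $\Omega\subset\R^2$ be a bounded domain with Lipschitz boundary, except where we explicitly take $\Omega=\R^2$. Vectors are written in bold, $\bxi^\perp$ is $\bxi$ turned by a right angle and $\nabla^\perp\psi=(\nabla\psi)^\perp$. Functions of $H^1_0(\Omega)$ are extended by zero. By Plancherel's theorem and the boundedness of the Riesz transforms,
\begin{equation}\label{riesz}
\|\Lambda v\|_{L^2(\R^2)}=\|\nabla v\|_{L^2(\R^2)},\qquad
\|\Lambda v\|_{W^{1,p}(\R^2)}\le C_p\|v\|_{W^{2,p}(\R^2)},\quad1<p<\infty.
\end{equation}
In particular, $\nabla v$ and $\Lambda v$ are bounded and continuous if $v\in W^{2,4}_0(\Omega)$.

We denote by $H$ the closure of $C_c^\infty(\Omega)$ in $H^{1/2}(\R^2)$ and we set
\begin{equation*}
a(u,v)=\int_{\R^2}\Lambda^{1/2}u\,\Lambda^{1/2}v,\qquad Y=C^1\big([0,T];H\cap L^\infty(\Omega)\big).
\end{equation*}
For bounded $\Omega$, the form $a$ is an equivalent scalar product on $H$. We assume
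\begin{equation}\label{G1}
G\in C(\R),\qquad0<G(h)\le G^*\quad\text{for all }h\in\R,
\end{equation}
and, for bounded films,
\begin{equation}\label{G2}
\inf_\R G=0.
\end{equation}
Both conditions hold for (\ref{kim}), for its positive powers and for $G(h)=j_0e^{-|h|/b_0}$.

With $\K_\varphi=\{v\in H^1_0(\Omega):|\nabla v|\le\varphi\text{ a.e. in }\Omega\}$ and $h=h_e+\Lambda u$, the quasivariational problem is to find $u\in W^{1,1}(0,T;H)\cap L^2(0,T;H^1_0(\Omega))$ such that
\begin{equation}\label{iqv}
\left\{\begin{array}{l}
u(0)=u_0\text{ and, for a.e. }t\in(0,T),\quad u(t)\in\K_{G(h(t))},\\[3mm]
\displaystyle a\big(\partial_tu(t),v-u(t)\big)+\int_\Omega\partial_th_e(t)\,(v-u(t))\ge0,\qquad\forall v\in\K_{G(h(t))}.
\end{array}\right.
\end{equation}

We call $(u,\lambda)$ a {\em strong solution} if $u$ belongs to the same space, $\lambda:Q\to[0,\infty)$ is measurable, $\lambda\nabla u\in L^1(Q)$, equation (\ref{eq}) holds in the sense of distributions and (\ref{lm}) holds a.e. in $Q$.

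\begin{prop}\label{strong}
Let $\Omega$ be as above or $\Omega=\R^2$. Assume (\ref{G1}) and $\partial_th_e\in L^1(0,T;L^2(\Omega))$. If $(u,\lambda)$ is a strong solution, then $u$ solves (\ref{iqv}) with $u_0=u(0)$ and, for a.e. $t$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\,a(u,u)+\int_\Omega\lambda|\nabla u|^2=-\int_\Omega\partial_th_e\,u.
\end{equation}
\end{prop}

For the applied field we suppose that, for some partition $0=t_0<\dots<t_N=T$,
\begin{equation}\label{he}
h_e\in C(\bar Q),\qquad h_e\in C^\infty\big([t_{i-1},t_i];C(\bar\Omega)\big),\quad i=1,\dots,N.
\end{equation}

\begin{thm}\label{main}
Under the assumptions (\ref{G1}), (\ref{G2}) and (\ref{he}), for each $\eps>0$ there exists a strong solution $(u,\lambda)$ with
\begin{equation*}
u\in L^\infty\big(0,T;W^{1,\infty}(\Omega)\big)\cap C(\bar Q),\qquad u(0)=0,
\end{equation*}
\begin{equation}\label{small}
\|u\|_{C([0,T];H\cap L^\infty(\Omega))}+\|\nabla u\|_{L^2(Q)}\le\eps.
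\end{equation}
In particular, problem (\ref{iqv}) with $u_0=0$ has a solution. If $\partial_th_e\not\equiv0$, it has infinitely many, all of them coming from strong solutions.
\end{thm}

This theorem is a consequence of an approximation result. To state it, let $\rho\in H^1_0(\Omega)$ solve $-\Delta\rho=1$ and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Since $\partial\Omega$ is Lipschitz, $0<\rho\le Cd^\alpha$ in $\Omega$ for some $\alpha\in(0,1]$. We fix the weight
\begin{equation*}
\nu=\rho^{-\beta},\qquad\beta=6/\alpha.
\end{equation*}
Its growth will make the current vanish at the edge, where $\Lambda u$ would otherwise be unbounded.

Given a constant $\sigma>0$, a {\em subsolution} is a pair
\begin{equation*}
u\in C^1\big([0,T];W^{2,4}_0(\Omega)\big),\qquad\bq\in L^1(Q)^2\cap C\big(\Omega\times[0,T]\big)^2,
\end{equation*}
such that, with $h=h_e+\Lambda u$,
\begin{equation}\label{sub1}
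\partial_th=\nabla\cdot\bq\ \text{ in }\mathscr D'(Q),\qquad|\nabla u|<G(h)\ \text{ in }\bar Q,
\end{equation}
and, for some compact set $\Sigma\subset\Omega\times[0,T]$,
\begin{equation}\label{sub2}
\bq\cdot\nabla u>0\ \text{ on }\Sigma,\qquad\bq=\sigma\nu\nabla u\ \text{ outside }\Sigma.
\end{equation}
When $\Sigma$ is empty, this describes an ordinary conductor of resistivity $\sigma\nu$ whose current stays below the threshold. On $\Sigma$, Ohm's law is replaced by the mere positivity of the dissipation.

\begin{thm}\label{approx}
Assume (\ref{G1}), (\ref{G2}) and $h_e\in C^1([0,T];C(\bar\Omega))$. For every subsolution $(\bar u,\bar\bq)$ and every $\eps>0$ there exists a strong solution $(u,\lambda)$, with $u$ Lipschitz continuous in $\bar Q$ and $u(0)=\bar u(0)$, such that
\begin{equation}\label{close}
\|u-\bar u\|_Y+\|\nabla(u-\bar u)\|_{L^2(Q)}+\int_Q\min\big\{1,\lambda|\nabla u|\big\}\le\eps.
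\end{equation}
\end{thm}

By (\ref{riesz}), the magnetic fields are also close in $L^2(Q)$. The last term in (\ref{close}) says that the electric field is small outside a set of small measure.

The solutions in (\ref{small}) carry almost no current. The opposite behaviour also occurs. Let $u_M\in H$ be defined by $a(u_M,v)=-\int_\Omega v$ for all $v\in H$. For a uniform applied field, $h_e(t)u_M$ is the state of perfect screening, in which $h=0$ in $\Omega$.

\begin{prop}\label{meissner}
Assume (\ref{G1}), (\ref{G2}) and let $\gamma\in C^\infty([0,T])$ vanish to infinite order at $t=0$. For each $\eps>0$ there is $\kappa_0>0$ such that, if $h_e=\kappa\gamma(t)$ with $0<\kappa<\kappa_0$, there are two strong solutions with $u_1(0)=u_2(0)=0$ and
\begin{equation*}
\|u_1-h_eu_M\|_{C([0,T];H)}\le\eps\kappa,\qquad\|u_2\|_{C([0,T];H)}\le\eps\kappa.
\end{equation*}
\end{prop}

The last result shows that the loss of uniqueness is caused neither by the edge nor by (\ref{G2}).

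\begin{thm}\label{plane}
Let $\Omega=\R^2$ and assume (\ref{G1}). If $G$ is constant, problem (\ref{iqv}) has at most one solution.

If $G$ is not constant on a bounded open interval $I$, there are $h_1\in I$ and an applied field with $h_e-h_1\in C^\infty([0,T];H^m(\R^2))$ for all $m$, for which (\ref{iqv}) with $u_0=0$ has infinitely many solutions. They come from strong solutions with $\lambda\in L^1(Q)$ and $h\in\bar I$ a.e. in $Q$.
\end{thm}

\begin{rem}
We do not prove existence for initial currents other than the initial values of subsolutions, nor for bounded films when $\inf G>0$. Whether some further admissibility condition selects a single solution is also left open. By (\ref{energy}), the energy balance does not.
\end{rem}

\section{The {\em a priori} estimates for the ohmic problem}

Let $V\subset H^1_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|v\|_V^2=\int_\Omega\nu|\nabla v|^2$. For $\sigma>0$ and $f\in L^2(Q)$ we consider the linear problem
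\begin{equation}\label{ohm}
\frac d{dt}\,a(v,\varphi)+\sigma\int_\Omega\nu\nabla v\cdot\nabla\varphi=\int_\Omega f\varphi,\quad\forall\varphi\in V,\qquad v(0)=0,
\end{equation}
which is the weak form of $\partial_t\Lambda v-\nabla\cdot(\sigma\nu\nabla v)=f$. As $V$ is densely embedded in $(H,a)$, the standard Hilbert space theory \cite{LM} gives a unique solution $v\in L^2(0,T;V)\cap C([0,T];H)$. Taking $\varphi=v$ yields
\begin{equation}\label{en}
\sigma\|v\|_{L^2(0,T;V)}\le C\|f\|_{L^2(Q)}.
\end{equation}

\begin{prop}\label{est}
The following properties hold.
\begin{enumerate}
\item If $v\in V$ and $-\nabla\cdot(\nu\nabla v)=f\in L^p(\Omega)$, $2\le p<\infty$, then $v\in W^{2,p}_0(\Omega)$ and $\|v\|_{W^{2,p}}\le C\|f\|_{L^p}$.
\item If moreover $f\in L^\infty(\Omega)$, then $\|\nu\nabla v\|_{L^2}\le C\|f\|_{L^\infty}$.
\item If $f\in C^\infty([0,T];L^\infty(\Omega))$ vanishes to infinite order at $t=0$, the solution of (\ref{ohm}) satisfies
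\begin{equation}\label{reg}
\sigma\|v\|_{C^1([0,T];W^{2,4}_0(\Omega))}+\|\sigma\nu\nabla v\|_{L^2(Q)}\le C_\sigma\|f\|_{C^4([0,T];L^\infty(\Omega))},
\end{equation}
where $C_\sigma$ is bounded for $\sigma\ge1$.
\end{enumerate}
\end{prop}

\proofof{Proposition \ref{est}--1}
For $x\in\Omega$, the function $y\mapsto\rho(y)+|y-x|^2/4$ is positive and harmonic in the ball of centre $x$ and radius $d(x)$. The gradient estimate at the centre gives
\begin{equation}\label{logs}
|\nabla\log\rho|\le2/d,\qquad|\nabla\log\nu|\le2\beta/d.
\end{equation}

The function $\varpi=\rho^{1+\beta}/(1+\beta)$ satisfies $\nu\nabla\varpi=\nabla\rho$, so $-\nabla\cdot(\nu\nabla\varpi)=1$. It belongs to $V$, being the limit in $V$ of the compactly supported functions $(\varpi-1/n)^+$. For $v\in C_c^\infty(\Omega)$,
\begin{equation*}
\int_\Omega\frac{v^2}\varpi=\int_\Omega\nu\nabla\varpi\cdot\nabla\Big(\frac{v^2}\varpi\Big)
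=\int_\Omega\nu|\nabla v|^2-\int_\Omega\nu\Big|\nabla v-\frac v\varpi\nabla\varpi\Big|^2.
\end{equation*}
Since $\varpi\le Cd^6$, we obtain by density
\begin{equation}\label{hardy}
\|d^{-3}v\|_{L^2(\Omega)}\le C\|v\|_V,\qquad\forall v\in V.
\end{equation}

Write the equation as $-\Delta v-\nabla\log\nu\cdot\nabla v=f/\nu$. Let $B$ and $B'$ be the balls of centre $x$ and radii $\ell/4$ and $\ell/2$, where $\ell=d(x)$. After rescaling $B'$ to the unit ball, the first order coefficient is bounded independently of $x$, by (\ref{logs}). The interior $W^{2,p}$ estimate and the local maximum principle (\cite{GT}, Theorems 9.11 and 9.20) give
\begin{equation}\label{int}
\sum_{i=0}^2\ell^{\,i-2}\|D^iv\|_{L^p(B)}\le C\Big(\|f/\nu\|_{L^p(B')}+\ell^{\,2/p-3}\|v\|_{L^2(B')}\Big).
\end{equation}
The right-hand side is at most $C(\|f\|_{L^p(B')}+\|d^{-3}v\|_{L^2(B')})$. We cover $\Omega$ by balls $B$ such that the balls $B'$ have bounded overlap, and add the $p$-th powers. As $p\ge2$, (\ref{hardy}) yields
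\begin{equation*}
\sum_{i=0}^2\|d^{\,i-2}D^iv\|_{L^p(\Omega)}\le C\big(\|f\|_{L^p}+\|v\|_V\big)\le C\|f\|_{L^p}.
\end{equation*}
The finiteness of these weighted norms allows us to cut off $v$ near $\partial\Omega$ with an error that tends to zero in $W^{2,p}$. Hence $v\in W^{2,p}_0(\Omega)$.
\fin

\proofof{Proposition \ref{est}--2}
Testing with $(\pm v-\|f\|_{L^\infty}\varpi)^+\in V$ gives $|v|\le\|f\|_{L^\infty}\varpi$. By (\ref{logs}), $\rho$ and $\nu$ vary only by bounded factors in $B'$. So (\ref{int}) with $p=4$ and Morrey's inequality give
\begin{equation*}
\nu(x)|\nabla v(x)|\le C\nu(x)\Big(\ell\sup_{B'}|f/\nu|+\ell^{-1}\sup_{B'}|v|\Big)\le C\|f\|_{L^\infty}\Big(d(x)+\frac{\rho(x)}{d(x)}\Big).
\end{equation*}
Finally, $\rho/d\in L^2(\Omega)$ by Hardy's inequality.
\fin

\proofof{Proposition \ref{est}--3}
Let $v_j$ solve (\ref{ohm}) with right-hand side $\partial_t^jf$. Since $\partial_t^jf(0)=0$, uniqueness gives $v_j(t)=\int_0^tv_{j+1}$. Thus $v\in C^\infty([0,T];V)$ and $v_j=\partial_t^jv$. By (\ref{en}) applied to $v_4$,
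\begin{equation*}
\sigma\|v_3\|_{C([0,T];V)}\le C\|f\|_{C^4([0,T];L^\infty)}.
\end{equation*}
For every $t$ we have
\begin{equation*}
-\nabla\cdot\big(\nu\nabla(\sigma v_j)\big)=\partial_t^jf-\Lambda v_{j+1}\qquad\text{in }\Omega.
\end{equation*}

We use this equation three times, together with (\ref{riesz}). For $j=2$ the right-hand side is in $C([0,T];L^2)$, so $v_2\in C([0,T];W^{2,2}_0)$ and $\Lambda v_2\in C([0,T];L^4)$. For $j=1$ we then get $v_1\in C([0,T];W^{2,4}_0)$ and $\Lambda v_1\in C([0,T];L^\infty)$. For $j=0$, parts 1 and 2 complete the proof of (\ref{reg}), with $C_\sigma=C(1+1/\sigma)^3$.
\fin

\section{The two elementary waves}

In this section $G$ satisfies (\ref{G1}), $I\subset\R$ is an open interval and $g=\inf_IG$. For bounded films we shall take $I=\R$, so that $g=0$.

A {\em state} is a triple $Z=(\bp,h,\bq)\in\R^2\times\R\times\R^2$, where $\bp$ stands for $\nabla u$. We define
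\begin{align*}
\UU&=\big\{(\bp,h,\bq):h\in I,\ |\bp|<G(h),\ \bp\cdot\bq>g|\bq|\big\},\\
\XX&=\big\{(\bp,h,\be):h\in I,\ |\be|=1,\ \bp\cdot\be>g\big\},\\
\CC&=\big\{(\bp,h,\be)\in\XX:\bp=G(h)\be\big\}.
\end{align*}
The set $\UU$ is open, and the set $\CC$ of critical states is closed in $\XX$. If $Z\in\UU$, then $\bq\ne0$ and $\hat Z=(\bp,h,\bq/|\bq|)\in\XX$.

A {\em gauge} is a continuous function $\chi:\XX\to[0,1]$ which vanishes on $\CC$. The corresponding defect is
\begin{equation*}
D_\chi(Z)=\chi(\hat Z)\,|\bq|\quad\text{if }\hat Z\in\XX,\qquad D_\chi(Z)=0\quad\text{if }\bq=0.
\end{equation*}

We denote by $\langle\cdot\rangle$ the mean of a $2\pi$-periodic function of $\theta$. A {\em wave at} $Z\in\UU$ consists of a unit vector $\bxi$, a complex polynomial $F$ with $F(0)=0$ and a smooth real periodic function $s$ with $\langle s\rangle=0$, such that
\begin{equation}\label{wave}
Z+\big(\im F(z)\,\bxi,\ \re F(z),\ s(\theta)\,\bxi^\perp\big)\in\UU\qquad\text{for all }|z|\le1,\ \theta\in\R.
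\end{equation}
We write $W(\theta)$ for the increment in (\ref{wave}) with $z=e^{i\theta}$, and $\langle|F|^2\rangle$ for the mean of $|F(e^{i\theta})|^2$.

\begin{prop}\label{waves}
Let $0<\delta<1$.
\begin{enumerate}
\item For every $Z\in\UU$ and every gauge $\chi$ there is a wave at $Z$ with
\begin{equation*}
\langle|F|^2\rangle<\delta^2,\qquad\langle|s|\rangle<2|\bq|,\qquad
\big\langle D_\chi(Z+W)+\min\{1,|\bq+s\bxi^\perp|\}\big\rangle<\delta|\bq|.
\end{equation*}
\item There is an open neighbourhood $N_\delta$ of $\CC$ in $\XX$ such that, for every $Z\in\UU$ with $\hat Z\in N_\delta$ and every gauge $\chi$, there is a wave at $Z$ with
\begin{equation*}
\langle|F|^2\rangle<\delta^2,\qquad\langle|s|\rangle<\delta|\bq|,\qquad\langle D_\chi(Z+W)\rangle<\delta|\bq|.
\end{equation*}
\item There is a gauge $\chi_\delta\ge\min\{1,|\bp-G(h)\be|\}$ such that, for every $Z\in\UU$ and every gauge $\chi$, there is a wave at $Z$ with
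\begin{equation*}
\langle|F|^2\rangle<\delta^2,\qquad\langle|s|\rangle<2D_{\chi_\delta}(Z)+\delta|\bq|,\qquad\langle D_\chi(Z+W)\rangle<\delta|\bq|.
\end{equation*}
\end{enumerate}
\end{prop}

It is essential that $N_\delta$ and $\chi_\delta$ do not depend on $\chi$.

\proofof{Proposition \ref{waves}--1}
Let $\be=\bq/|\bq|$ and choose $\bxi$ with $\bxi^\perp=\be$. Write $\bp=p_1\be+p_2\bxi$, so that $g<p_1<G(h)$. Let $J$ be the connected component of $\{h'\in I:G(h')>p_1\}$ containing $h$. Since $p_1>\inf_IG$, the interval $J$ has an endpoint $h^*\in I$, and $G(h^*)=p_1$. Hence $(p_1\be,h^*,\be)\in\CC$, and we can pick $h'\in J$ with
\begin{equation*}
\chi(p_1\be,h',\be)<\delta/2.
\end{equation*}

The domain
\begin{equation*}
S=\big\{\zeta\in\mathbb C:\re\zeta\in J,\ p_1^2+(\im\zeta)^2<G(\re\zeta)^2\big\}
\end{equation*}
lies between two graphs, so it is simply connected. It contains $\zeta_0=h+ip_2$ and $h'$. Let $\Phi$ map the unit disc conformally onto $S$ with $\Phi(0)=\zeta_0$, and let $\Phi(z_1)=h'$. The function $\Phi(z_1z)$ is holomorphic near the closed disc. So a Taylor polynomial $P$ of high degree maps the closed disc into $S$, with $P(0)=\zeta_0$ and $P(1)$ as close to $h'$ as we wish. Set
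\begin{equation*}
F(z)=P\Big(z\Big(\frac{1+z}2\Big)^n\Big)-\zeta_0.
\end{equation*}
Then $F(0)=0$, the map $\zeta_0+F$ sends the closed disc into $S$, and $\zeta_0+F(1)=P(1)$. As $n\to\infty$, $F(e^{i\theta})\to0$ boundedly for $e^{i\theta}\ne1$. We fix $n$ so that $\langle|F|^2\rangle<\delta^2$.

Let $m>0$ be a Poisson kernel of the disc, normalized by $\langle m\rangle=1$, and let $s=(m-1)|\bq|$. Then $\bq+s\bxi^\perp=m\bq$ and $\langle|s|\rangle<2|\bq|$. The component $p_1$ is unchanged in (\ref{wave}), so that condition follows from $p_1>g$ and the definition of $S$.

The continuous function
\begin{equation*}
c(\theta)=\chi\big(\bp+\im F(e^{i\theta})\bxi,\ h+\re F(e^{i\theta}),\ \be\big)
\end{equation*}
does not depend on $m$, and $c(0)<\delta/2$ if $P(1)$ is close enough to $h'$. When the pole of $m$ tends to $1$,
\begin{equation*}
\langle D_\chi(Z+W)\rangle=|\bq|\langle cm\rangle\longrightarrow|\bq|c(0),\qquad\big\langle\min\{1,m|\bq|\}\big\rangle\longrightarrow0,
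\end{equation*}
which gives the last inequality.
\fin

\proofof{Proposition \ref{waves}--2}
It suffices to find a suitable neighbourhood of each point $Z^*=(G(h^*)\be^*,h^*,\be^*)$ of $\CC$. As $G(h^*)>g$, we can choose a short open interval $J\ni h^*$ with $\bar J\subset I$, and a number $y_0$ with $g<y_0<\min_{\bar J}G$, such that the Jordan domain
\begin{equation*}
S=\big\{\zeta\in\mathbb C:\re\zeta\in J,\ y_0<\im\zeta<G(\re\zeta)\big\}
\end{equation*}
has diameter less than $\delta$. Let $\Gamma\subset\partial S$ be the graph of $G$ over $J$. By Carath\'eodory's theorem, a conformal map of the disc onto $S$ extends to a homeomorphism of the closures. In particular, the harmonic measure of $\Gamma$ seen from $\zeta\in S$ tends to $1$ as $\zeta\to h^*+iG(h^*)$ (see \cite{GM}, Chapter I). We also fix a smooth periodic function $m\ge0$ with $\langle m\rangle=1$, which vanishes outside a fraction $\delta/4$ of the period.

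For $Z\in\UU$ put
\begin{equation*}
\bxi=\bp/|\bp|,\qquad\bq=q_1\bxi+q_2\bxi^\perp,\qquad\zeta_0=h+i|\bp|.
\end{equation*}
We have $q_1>0$, and $q_2/|\bq|\to0$ as $\hat Z\to Z^*$. So, if $\hat Z$ is close enough to $Z^*$, then $\zeta_0\in S$, the harmonic measure of $\Gamma$ seen from $\zeta_0$ exceeds $1-\delta/4$, and
\begin{equation}\label{angle}
|q_2|<\frac\delta4|\bq|,\qquad y_0q_1>g\big(q_1+|q_2|\max m\big).
\end{equation}
These requirements determine the neighbourhood, and they do not involve $\chi$.

Let $\Phi$ map the disc conformally onto $S$ with $\Phi(0)=\zeta_0$, and let $s=q_2(m-1)$. Then $\langle|s|\rangle\le2|q_2|<\delta|\bq|$. Consider the states
\begin{equation*}
Z(\zeta,\theta)=\big(\im\zeta\ \bxi,\ \re\zeta,\ q_1\bxi+q_2m(\theta)\bxi^\perp\big).
\end{equation*}
By (\ref{angle}), $Z(\zeta,\theta)\in\UU$ for $\zeta\in S$, and $\hat Z(\zeta,\theta)\in\XX$ for $\zeta\in\bar S$. Moreover $\hat Z(\zeta,\theta)\in\CC$ if $\zeta\in\Gamma$ and $m(\theta)=0$. For $\zeta=\Phi(e^{i\theta})$, these two conditions hold outside a fraction $\delta/2$ of the period. Hence, for every gauge $\chi$,
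\begin{equation}\label{almost}
\big\langle D_\chi\big(Z(\Phi(e^{i\theta}),\theta)\big)\big\rangle\le\frac\delta2\,q_1+|q_2|<\frac{3\delta}4|\bq|.
\end{equation}

Taking Taylor polynomials of $\Phi(\tau z)$ with $\tau<1$ close to $1$, we approximate $\Phi$ uniformly on the closed disc by polynomials $\zeta_0+F$ with values in $S$ and $F(0)=0$. They satisfy (\ref{wave}) and $|F|<\delta$. Since $D_\chi(Z(\zeta,\theta))$ is uniformly continuous on $\bar S\times\R$, the last inequality follows from (\ref{almost}).
\fin

\proofof{Proposition \ref{waves}--3}
By Urysohn's lemma there is a gauge equal to $1$ outside $N_\delta$. Let $\chi_\delta$ be its maximum with $\min\{1,|\bp-G(h)\be|\}$. If $\hat Z\in N_\delta$ we use part 2. Otherwise $D_{\chi_\delta}(Z)=|\bq|$ and we use part 1.
\fin

\section{Existence of solutions by successive perturbations}

We now assume (\ref{G1}), (\ref{G2}) and take $I=\R$, $g=0$. The constant $\sigma$ is kept fixed. With a subsolution $(u,\bq)$ we associate the continuous state $Z=(\nabla u,h,\bq)$ and the open set
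\begin{equation*}
\mathcal O=\{(x,t)\in Q:\bq(x,t)\ne0\}.
\end{equation*}
By (\ref{sub1}) and (\ref{sub2}), $Z\in\UU$ on $\mathcal O$. The next proposition inserts waves into a subsolution.

\begin{prop}\label{step}
Let $0<\delta<1$. Let $\Theta$ and $\Psi$ be continuous functions on $\UU$, with $0\le\Theta\le3|\bq|$ and $0\le\Psi\le2|\bq|$, extended by zero to the states with $\bq=0$. Suppose that at each $Z\in\UU$ there is a wave with
\begin{equation}\label{hyp}
\langle|F|^2\rangle<\delta^2,\qquad\langle|s|\rangle<\Theta(Z),\qquad\langle\Psi(Z+W)\rangle<\delta|\bq|.
\end{equation}
Then, for each subsolution $(u,\bq)$, there is a subsolution $(u',\bq')$, with state $Z'$, such that $u'(0)=u(0)$ and
\begin{equation}\label{c1}
\|u'-u\|_Y\le\delta,\qquad\|\nabla(u'-u)\|_{L^2(Q)}\le\delta\big(1+|\mathcal O|^{1/2}\big),
\end{equation}
\begin{equation}\label{c2}
\|\bq'-\bq\|_{L^1(Q)}\le\delta+\int_Q\Theta(Z),\qquad\int_Q\Psi(Z')\le\delta\big(1+\|\bq\|_{L^1(Q)}\big).
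\end{equation}
\end{prop}

\proofof{Proposition \ref{step}}
{\em Step 1: localization.} The increments in (\ref{wave}) form a compact set and the inequalities (\ref{hyp}) are strict. So a wave chosen for one point of $\mathcal O$ satisfies (\ref{wave}) and (\ref{hyp}) at all nearby points. By Vitali's covering theorem, there are finitely many disjoint closed cubes $R_j\subset\mathcal O$, with waves $(\bxi_j,F_j,s_j)$ valid on the whole of $R_j$, and cut-off functions $\varphi_j\in C_c^\infty(\operatorname{int}R_j)$ with $0\le\varphi_j\le1$, such that
\begin{equation}\label{rest}
\int_{Q\setminus\bigcup R_j}|\bq|+\sum_j\int_{R_j\cap\{\varphi_j\ne1\}}\big(|\bq|+\max|s_j|\big)<\frac\delta4.
\end{equation}

{\em Step 2: the oscillation.} Let $\tilde F_j$ be the polynomial with $\tilde F_j(0)=0$ and $z\tilde F_j'(z)=F_j(z)$, and let $\tilde s_j$ be a periodic primitive of $s_j$. For large $k$ we set $\theta_j=-k\,\bxi_j\cdot x$, $z_j=\varphi_je^{i\theta_j}$ and
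\begin{equation*}
w=\frac1k\sum_j\re\tilde F_j(z_j),\qquad
\bb=-\frac1k\sum_j\im\tilde F_j(z_j)\,\bxi_j,\qquad
\psi=-\frac1k\sum_j\varphi_j\,\tilde s_j(\theta_j).
\end{equation*}
These functions are smooth and supported in the cubes. Differentiating the phases gives
\begin{equation}\label{lead}
\begin{gathered}
\nabla w=\sum_j\im F_j(z_j)\,\bxi_j+O(1/k),\qquad
\nabla\cdot\bb=\sum_j\re F_j(z_j)+O(1/k),\\
\nabla^\perp\psi=\sum_j\varphi_js_j(\theta_j)\,\bxi_j^\perp+O(1/k),\qquad w,\ \bb=O(1/k).
\end{gathered}
\end{equation}
The errors are uniform. As the phases do not depend on $t$, the same bounds hold for each time derivative of the errors.

For $A\in C_c^\infty(\R^2)$ and $\boldsymbol\eta\in\R^2$, the Fourier transform of $(\Lambda-|\boldsymbol\eta|)(Ae^{i\boldsymbol\eta\cdot x})$ at $\boldsymbol\omega$ is bounded by $|\boldsymbol\omega-\boldsymbol\eta|\,|\hat A(\boldsymbol\omega-\boldsymbol\eta)|$. So this function is bounded uniformly in $x$ and $\boldsymbol\eta$. We apply this to each monomial of $\tilde F_j(z_j)$, for which $\boldsymbol\eta=-nk\bxi_j$ with $n\ge1$, and to its time derivatives. We obtain
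\begin{equation}\label{tail}
\Lambda w=\sum_j\re F_j(z_j)+O(1/k),\qquad r:=\Lambda w-\nabla\cdot\bb=O(1/k),
\end{equation}
in $C^l([0,T];L^\infty(\R^2))$ for every $l$. The function $r$ vanishes for $t$ near $0$, but it need not vanish outside the cubes.

{\em Step 3: the correction.} Let $v$ solve (\ref{ohm}) with $f=-\partial_tr$. By (\ref{reg}) and (\ref{riesz}),
\begin{equation}\label{corr}
\|v\|_Y+\|\nabla v\|_{L^\infty(Q)}+\|\Lambda v\|_{L^\infty(Q)}+\|\sigma\nu\nabla v\|_{L^2(Q)}=O(1/k).
\end{equation}
We define
\begin{equation*}
u'=u+w+v,\qquad\bq'=\bq+\partial_t\bb+\nabla^\perp\psi+\sigma\nu\nabla v.
\end{equation*}
This pair has the regularity required of a subsolution, $u'(0)=u(0)$, and
\begin{equation*}
\partial_t\Lambda(w+v)=\nabla\cdot\partial_t\bb+\partial_tr+\partial_t\Lambda v=\nabla\cdot(\bq'-\bq)\qquad\text{in }Q.
\end{equation*}

On $R_j$ the weight $\nu$ is bounded, and (\ref{lead})--(\ref{corr}) give
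\begin{equation}\label{Zprime}
Z'=Z+\big(\im F_j(z_j)\,\bxi_j,\ \re F_j(z_j),\ \varphi_js_j(\theta_j)\,\bxi_j^\perp\big)+O(1/k).
\end{equation}
Here $|z_j|\le1$. Also $\varphi_js_j(\theta_j)$ lies in the range of $s_j$, which is an interval containing $0$. By (\ref{wave}), the main term of (\ref{Zprime}) stays in a compact subset of $\UU$ independent of $k$. Thus $Z'\in\UU$ on the cubes for large $k$.

Outside the cubes, $(\nabla u',h')$ tends uniformly to $(\nabla u,h)$ and
\begin{equation*}
\bq'-\sigma\nu\nabla u'=\bq-\sigma\nu\nabla u.
\end{equation*}
Since $\bar Q$ and $\Sigma$ are compact and $\nu$ is bounded on $\Sigma$, the strict inequalities in (\ref{sub1}) and (\ref{sub2}) persist. So, for large $k$, $(u',\bq')$ is a subsolution with $\Sigma'=\Sigma\cup\bigcup R_j$.

{\em Step 4: the estimates.} For $l=0,1$ we have
\begin{equation*}
a(\partial_t^lw,\partial_t^lw)\le\|\partial_t^lw\|_{L^2(\Omega)}\|\nabla\partial_t^lw\|_{L^2(\Omega)}=O(1/k),
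\end{equation*}
and therefore $\|u'-u\|_Y\to0$.

If $f(x,t,\theta)$ is continuous on $R_j\times\R$ and periodic in $\theta$, the Riemann--Lebesgue lemma gives $\int_Ef(x,t,\theta_j)\to\int_E\langle f(x,t,\cdot)\rangle$ for every measurable $E\subset R_j$. By Parseval's identity, $\langle|F_j(\varphi_je^{i\theta})|^2\rangle\le\langle|F_j|^2\rangle$. Using (\ref{hyp}), we find
\begin{equation*}
\lim_{k\to\infty}\int_Q|\nabla(u'-u)|^2\le\delta^2|\mathcal O|,\qquad
\lim_{k\to\infty}\int_Q|\bq'-\bq|=\sum_j\int_{R_j}\varphi_j\langle|s_j|\rangle\le\int_Q\Theta(Z).
\end{equation*}
On the sets $\{\varphi_j=1\}$ we use (\ref{Zprime}) and the last inequality in (\ref{hyp}). Elsewhere we use $\Psi(Z')\le2|\bq'|$ and (\ref{rest}). This gives
\begin{equation*}
\limsup_{k\to\infty}\int_Q\Psi(Z')\le\delta\int_Q|\bq|+\frac\delta2.
\end{equation*}
Hence (\ref{c1}) and (\ref{c2}) hold for large $k$.
\fin

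\proofof{Theorem \ref{approx}}
Let $0<\delta\le1/20$ and $\delta_n=2^{-n}\delta$. Denote by $D_n$ the defect associated with the gauge $\chi_{\delta_n}$. Starting from $(u^0,\bq^0)=(\bar u,\bar\bq)$, we obtain $(u^{n+1},\bq^{n+1})$ from $(u^n,\bq^n)$ by Proposition \ref{step}, with $\delta_n$ in place of $\delta$ and with
\begin{equation*}
\begin{array}{lll}
\Theta=2|\bq|,&\Psi=D_1+\min\{1,|\bq|\},&\text{if }n=0,\\[2mm]
\Theta=2D_n+\delta_n|\bq|,\qquad&\Psi=D_{n+1},&\text{if }n\ge1.
\end{array}
\end{equation*}
The hypothesis (\ref{hyp}) holds by Proposition \ref{waves}--1 for $n=0$, and by Proposition \ref{waves}--3 for $n\ge1$.

Let $Z^n=(\nabla u^n,h^n,\bq^n)$, $M_n=1+\|\bq^n\|_{L^1(Q)}$ and $E_n=\int_QD_n(Z^n)$. By (\ref{c2}),
\begin{equation}\label{rec0}
M_1\le3M_0,\qquad E_1+\int_Q\min\{1,|\bq^1|\}\le\delta M_0,
\end{equation}
\begin{equation*}
\|\bq^{n+1}-\bq^n\|_{L^1(Q)}\le2E_n+\delta_nM_n,\qquad E_{n+1}\le\delta_nM_n,\qquad n\ge1.
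\end{equation*}
If $M_n\le4M_0$ for $n\le l$, then
\begin{equation}\label{sum}
\sum_{n=1}^l\|\bq^{n+1}-\bq^n\|_{L^1(Q)}\le4M_0\sum_{n\ge1}(2\delta_{n-1}+\delta_n)=20\,\delta M_0\le M_0,
\end{equation}
and so $M_{l+1}\le4M_0$. By induction, (\ref{sum}) holds for all $l$. Hence $\bq^n\to\bq$ in $L^1(Q)$ for some $\bq$, and $E_n\to0$.

By (\ref{c1}) and (\ref{riesz}), there is a function $u$ such that, with $h=h_e+\Lambda u$,
\begin{equation*}
u^n\to u\ \text{ in }Y,\qquad\nabla u^n\to\nabla u\ \text{ and }\ h^n-h\to0\ \text{ in }L^2(Q).
\end{equation*}
Thus $u(0)=\bar u(0)$ and $\partial_th=\nabla\cdot\bq$. Along a subsequence, $Z^n\to(\nabla u,h,\bq)$ a.e. in $Q$, so $|\nabla u|\le G(h)\le G^*$. As $u\in Y$, it is Lipschitz continuous in $\bar Q$.

The lower bound for $\chi_{\delta_n}$ and Fatou's lemma give
\begin{equation*}
\int_{\{\bq\ne0\}}|\bq|\,\min\Big\{1,\Big|\nabla u-G(h)\frac{\bq}{|\bq|}\Big|\Big\}\le\lim_nE_n=0.
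\end{equation*}
Therefore $\nabla u=G(h)\bq/|\bq|$ a.e. where $\bq\ne0$. The function $\lambda=|\bq|/G(h)$ then satisfies $\bq=\lambda\nabla u$ and (\ref{lm}) a.e. in $Q$, and $(u,\lambda)$ is a strong solution.

Finally, by (\ref{c1}), (\ref{rec0}) and (\ref{sum}), the left-hand side of (\ref{close}) is at most $\delta\big(4+2|Q|^{1/2}+21M_0\big)$, and $\delta$ can be taken arbitrarily small.
\fin

\proofof{Proposition \ref{strong}}
Using a countable dense family of test functions in (\ref{eq}), we find that, for a.e. $t$,
\begin{equation}\label{weak}
a(\partial_tu,\varphi)+\int_\Omega\partial_th_e\,\varphi=-\int_\Omega\lambda\nabla u\cdot\nabla\varphi,\qquad\forall\varphi\in C_c^\infty(\Omega).
\end{equation}
Let $\varphi\in H^1_0(\Omega)$ have a bounded gradient. The truncations $(|\varphi|-1/n)^+\operatorname{sgn}\varphi$ have compact support in $\Omega$. Mollifying them, we approximate $\varphi$ in $H^1$ by test functions whose gradients are uniformly bounded and converge a.e. Since $\lambda\nabla u(t)\in L^1(\Omega)$, (\ref{weak}) holds for this $\varphi$.

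The choice $\varphi=u(t)$ gives (\ref{energy}). The choice $\varphi=v-u(t)$ with $v\in\K_{G(h(t))}$ gives (\ref{iqv}), because $|\nabla v|\le|\nabla u|$ where $\lambda>0$.
\fin

\proofof{Theorem \ref{main}}
Suppose first that $h_e\in C^\infty([0,T];C(\bar\Omega))$ and that $\partial_th_e$ vanishes to infinite order at $t=0$. Let $\bar u$ solve (\ref{ohm}) with $f=-\partial_th_e$, and let $\bar\bq=\sigma\nu\nabla\bar u$. By (\ref{reg}), $\bar u\to0$ in $C^1([0,T];W^{2,4}_0(\Omega))$ as $\sigma\to\infty$. Hence $\nabla\bar u$ and $\Lambda\bar u$ tend to zero uniformly, while $\min_{\bar Q}G(h_e)>0$. For large $\sigma$, the pair $(\bar u,\bar\bq)$ is therefore a subsolution with $\Sigma=\emptyset$. Theorem \ref{approx} gives a strong solution satisfying (\ref{small}).

The general case follows because the problem is rate independent. Let $\tau$ be a smooth increasing bijection of $[0,T]$ which fixes the points $t_i$, and whose derivative vanishes to infinite order at these points and is positive elsewhere. The field $h_e(x,\tau(t))$ is of the type just considered. Let $(\tilde u,\tilde\lambda)$ be a corresponding strong solution. As $\tau^{-1}$ is absolutely continuous,
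\begin{equation*}
u(x,t)=\tilde u\big(x,\tau^{-1}(t)\big),\qquad\lambda(x,t)=(\tau^{-1})'(t)\,\tilde\lambda\big(x,\tau^{-1}(t)\big)
\end{equation*}
is a strong solution for $h_e$. The first norm in (\ref{small}) is unchanged, and the second is multiplied by at most $(\max\tau')^{1/2}$.

By Proposition \ref{strong}, $u$ solves (\ref{iqv}). If $\partial_th_e\not\equiv0$, equation (\ref{eq}) shows that $u\not\equiv0$. Letting $\eps\to0$ in (\ref{small}), we obtain infinitely many distinct solutions.
\fin

\proofof{Proposition \ref{meissner}}
Theorem \ref{main} provides $u_2$. Let $\mathcal A$ be the positive self-adjoint operator in $(H,a)$ associated with the scalar product of $V$. The solution of (\ref{ohm}) with $f=-\gamma'$ is
\begin{equation*}
v^\sigma(t)=\int_0^t\gamma'(t')\,e^{-\sigma(t-t')\mathcal A}u_M\,dt'.
\end{equation*}
By the strong continuity of the semigroup, $v^\sigma\to\gamma u_M$ in $C([0,T];H)$ as $\sigma\to0$. We fix $\sigma$ so that the distance is less than $\eps/2$. By (\ref{reg}), $\nabla v^\sigma$ and $\Lambda v^\sigma$ are bounded. Since $G(0)>0$, the pair $(\kappa v^\sigma,\kappa\sigma\nu\nabla v^\sigma)$ is a subsolution for $h_e=\kappa\gamma$ when $\kappa$ is small. Theorem \ref{approx}, with $\eps\kappa/2$ in place of $\eps$, provides $u_1$.
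\fin

\section{The infinite film}

When $\Omega=\R^2$, the nonlocal error $r$ can be removed by inverting $\Lambda$. The flux may then vanish outside a bounded set, and (\ref{G2}) is no longer needed.

\proofof{Theorem \ref{plane}}
If $G$ is constant, each of two solutions $u_1$, $u_2$ is an admissible test function for the other. Adding the two inequalities gives $\frac d{dt}a(u_1-u_2,u_1-u_2)\le0$, and so $u_1=u_2$. This is the classical argument for variational inequalities.

Suppose now that $G$ is not constant on $I$, and let $g=\inf_IG>0$. Pick $h_1\in I$ with $G(h_1)>g$, and $\bar u\in C_c^\infty(Q)$ with
\begin{equation*}
g<\max_Q|\nabla\bar u|<G(h_1).
\end{equation*}
Let $\phi\ge0$, $\phi\not\equiv0$, be smooth with compact support in $\{|\nabla\bar u|>g\}$. For small $\kappa>0$ we set
\begin{equation*}
\bar\bq=\kappa\phi\nabla\bar u,\qquad\bar h=h_1+\int_0^t\nabla\cdot\bar\bq,\qquad h_e=\bar h-\Lambda\bar u.
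\end{equation*}
This applied field has the stated regularity.

In this proof, a subsolution is a pair $u\in C^1([0,T];H^3(\R^2))$, $\bq\in C_c(Q)^2$, such that $\partial_th=\nabla\cdot\bq$, the field $h=h_e+\Lambda u$ takes values in a compact subset of $I$ and, for some $c>0$,
\begin{equation}\label{subplane}
|\nabla u|\le G(h)-c,\qquad\bq\cdot\nabla u\ge(g+c)|\bq|\qquad\text{in }Q.
\end{equation}
For small $\kappa$, $(\bar u,\bar\bq)$ is a subsolution. As before, $Z\in\UU$ on $\mathcal O=\{\bq\ne0\}$, where $\UU$ is now defined with the present $I$ and $g$.

We claim that Proposition \ref{step} holds for these subsolutions. Steps 1 and 2 of its proof are unchanged. In Step 3 we take
\begin{equation*}
v=\Lambda^{-1}\nabla\cdot\bb-w,\qquad u'=u+w+v,\qquad\bq'=\bq+\partial_t\bb+\nabla^\perp\psi.
\end{equation*}
Then $h'=h+\nabla\cdot\bb$ and $\partial_th'=\nabla\cdot\bq'$. The operator $\Lambda^{-1}\nabla\cdot$ is bounded in every $H^m$, so $u'$ has the required regularity, and $u'(0)=u(0)$.

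To estimate $v$, note that a term $k^{-1}\re(Ae^{i\boldsymbol\eta\cdot x})$ of $w$, with $\boldsymbol\eta=-nk\bxi_j$, corresponds to the term $k^{-1}\re(iAe^{i\boldsymbol\eta\cdot x})\,\bxi_j$ of $\bb$. Its contribution to $v$ is the real part of the function whose Fourier transform is
\begin{equation*}
-\frac1k\,\frac{|\boldsymbol\omega|+\bxi_j\cdot\boldsymbol\omega}{|\boldsymbol\omega|}\,\hat A(\boldsymbol\omega-\boldsymbol\eta).
\end{equation*}
The numerator is $2$-Lipschitz and vanishes at $0$ and at $\boldsymbol\eta$, so it is at most $2\min\{|\boldsymbol\omega|,|\boldsymbol\omega-\boldsymbol\eta|\}$. Consequently $v$, $\nabla v$, $\Lambda v$ and their time derivatives are $O(1/k)$ in $L^2(\R^2)\cap L^\infty(\R^2)$, uniformly in $t$. This replaces (\ref{corr}).

It follows that (\ref{Zprime}) holds on the cubes, where $Z'$ stays in a compact subset of $\UU$ for large $k$. Outside the cubes, $h'=h$, $\bq'=\bq$ and $\nabla u'=\nabla u+O(1/k)$. So $(u',\bq')$ satisfies (\ref{subplane}) with a smaller $c$ and is a subsolution, with the same bounded set $\mathcal O$. Step 4 is unchanged, and the claim is proved.

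The iteration in the proof of Theorem \ref{approx}, with $|\mathcal O|$ in place of $|Q|$, now gives strong solutions with $u(0)=0$ and $\|u-\bar u\|_Y$ arbitrarily small. They satisfy $h\in\bar I$ a.e. and $\lambda\le|\bq|/g\in L^1(Q)$, and they solve (\ref{iqv}) by Proposition \ref{strong}.

None of them equals $\bar u$. Indeed, $|\nabla\bar u|<G(\bar h)$ would force $\lambda=0$ and $\partial_t\bar h=0$, whereas
\begin{equation*}
\int_Q\partial_t\bar h\,\bar u=-\kappa\int_Q\phi|\nabla\bar u|^2<0.
\end{equation*}
So there are infinitely many of them.
\fin

\begin{thebibliography}{99}
\small

\bibitem{Al} A. B. Aleksandrov, The existence of inner functions in the ball, {\em Mat. Sb.} 118(160) (1982), 147--163.

\bibitem{BP2000} J. W. Barrett and L. Prigozhin, Bean's critical-state model as the $p\to\infty$ limit of an evolutionary $p$-Laplacian equation, {\em Nonlinear Anal.} 42 (2000), 977--993.

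\bibitem{BP2010} J. W. Barrett and L. Prigozhin, A quasi-variational inequality problem in superconductivity, {\em Math. Models Methods Appl. Sci.} 20 (2010), 679--706.

\bibitem{BP2012} J. W. Barrett and L. Prigozhin, Electric field formulation for thin film magnetization problems, {\em Supercond. Sci. Technol.} 25 (2012), 104002.

\bibitem{BP2014} J. W. Barrett and L. Prigozhin, Existence and approximation of a mixed formulation for thin film magnetization problems in superconductivity, {\em Math. Models Methods Appl. Sci.} 24 (2014), 991--1015.

\bibitem{Bean} C. P. Bean, Magnetization of high-field superconductors, {\em Rev. Mod. Phys.} 36 (1964), 31--39.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, {\em Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{GM} J. B. Garnett and D. E. Marshall, {\em Harmonic Measure}, Cambridge University Press, 2005.

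\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} M. Gromov, {\em Partial Differential Relations}, Springer, 1986.

\bibitem{HR} M. Hinterm\"uller and C. N. Rautenberg, Parabolic quasi-variational inequalities with gradient-type constraints, {\em SIAM J. Optim.} 23 (2013), 2090--2123.

\bibitem{KY} S. Kim and B. Yan, Convex integration and infinitely many weak solutions to the Perona--Malik equation in all dimensions, {\em SIAM J. Math. Anal.} 47 (2015), 2770--2794.

\bibitem{KHS} Y. B. Kim, C. F. Hempstead and A. R. Strnad, Critical persistent currents in hard superconductors, {\em Phys. Rev. Lett.} 9 (1962), 306--309.

\bibitem{LM} J.-L. Lions and E. Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{MC} J. McDonald and J. R. Clem, Theory of flux penetration into thin films with field-dependent critical current, {\em Phys. Rev. B} 53 (1996), 8643--8650.

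\bibitem{MRS} F. Miranda, J. F. Rodrigues and L. Santos, Evolutionary quasi-variational and variational inequalities with constraints on the derivatives, {\em Adv. Nonlinear Anal.} 9 (2020), 250--277.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, {\em Ann. of Math.} 157 (2003), 715--742.

\bibitem{P1998} L. Prigozhin, Solution of thin film magnetization problems in type-II superconductivity, {\em J. Comput. Phys.} 144 (1998), 180--193.

\bibitem{P2004} L. Prigozhin, Variational inequalities in critical-state problems, {\em Phys. D} 197 (2004), 197--210.

\bibitem{RS2000} J. F. Rodrigues and L. Santos, A parabolic quasi-variational inequality arising in a superconductivity model, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 29 (2000), 153--169.

\bibitem{RS2012} J. F. Rodrigues and L. Santos, Quasivariational solutions for first order quasilinear equations with gradient constraint, {\em Arch. Ration. Mech. Anal.} 205 (2012), 493--514.

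\bibitem{RS2019} J. F. Rodrigues and L. Santos, Variational and quasi-variational inequalities with gradient type constraints, arXiv:1809.02059.

\bibitem{Sh} R. Shvydkoy, Convex integration for a class of active scalar equations, {\em J. Amer. Math. Soc.} 24 (2011), 1159--1174.

\bibitem{Wi} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 727--730.

\bibitem{Wo} T. H. Wolff, Counterexamples with harmonic gradients in $\R^3$, in {\em Essays on Fourier Analysis in Honor of Elias M. Stein}, Princeton University Press, 1995, 321--384.

\end{thebibliography}

\end{document}
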